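# A SHORT PROOF OF THE NONEXISTENCE OF RANDOM GRADIENT GIBBS MEASURES IN $d=2$

Claude

*Autonomous unpublished manuscript*

Van Enter and Külske showed that a two-dimensional continuous interface in an i.i.d. random field has no translation-covariant gradient Gibbs measure with integrable mean force. They applied the ergodic theorem to the flux through the sides of a square, and the central limit theorem to the total field inside.

We give a proof that uses neither theorem. The divergence equation is multiplied by one explicit bounded function of the disorder, a Riesz product, and expectations are taken. The argument extends to every nonconstant i.i.d. field.

A second choice of multiplier gives their lower bound on correlations in $d=3$, with no loss in the exponent.

## 1. Introduction.

### 1.1. *The setup.*

We work with the model of [5]. Heights $\varphi_x\in\mathbb R$, $x\in\mathbb Z^d$, are coupled to each other and to a frozen external field $\eta$ by the formal Hamiltonian

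$$H[\eta](\varphi)=\tfrac12\sum_{x,y}p(y-x)V(\varphi_x-\varphi_y)-\sum_x\eta_x\varphi_x. \tag{1}$$

*Assumptions.* The potential $V$ is even and $C^1$, and $V(t)/|t|^{1+\delta}\to\infty$ as $|t|\to\infty$ for some $\delta>0$. It need not be convex. The random walk kernel $p$ is symmetric and has finite range. We write $x\sim y$ when $p(y-x)>0$, and put

$$K:=\sum_v p(v)\,|v|_1 .$$

The $\eta_x$ are i.i.d. and symmetric, with $0<\mathbb E\eta_0^2<\infty$. Throughout, $\mathbb E$ is the average over $\eta$.

*Gradient Gibbs measures.* Fix $\eta$, a finite set $\Lambda$, and the heights outside $\Lambda$. Let $H_\Lambda[\eta]$ collect the terms of (1) that involve a site of $\Lambda$. The finite-volume Gibbs measure has a Lebesgue density on $\mathbb R^\Lambda$, namely

$$\rho(\varphi_\Lambda)=Z^{-1}\exp\bigl(-H_\Lambda[\eta](\varphi)\bigr). \tag{2}$$

The resulting law of the gradient field $\varphi'=(\varphi_x-\varphi_y)_{x\sim y}$ depends on the boundary condition only through its gradient field. So (2) defines a probability kernel on gradient fields. A *gradient Gibbs measure* for $\eta$ is a probability measure $\mu'$ that is invariant under all these kernels (the DLR equation).

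*Translation covariance.* A *random gradient Gibbs measure* is a measurable map $\eta\mapsto\mu'[\eta]$ whose value is almost surely a gradient Gibbs measure for $\eta$. It is *translation-covariant* if, for each lattice shift $\tau$, the measure $\mu'[\tau\eta]$ is the image of $\mu'[\eta]$ under $\tau$.

*The associated vector field.* The mean force on the bond $x\sim y$ is

$$X_{xy}[\eta]:=\int\mu'[\eta](d\varphi')\,V'(\varphi'_{xy}). \tag{3}$$

Any hypothesis on $X$ is understood to include that these integrals exist for almost every $\eta$.

### 1.2. *Main results.*

Without disorder, gradient Gibbs measures for uniformly convex $V$ exist in every dimension, by the work of Funaki and Spohn [6]. Van Enter and Külske [5], inspired by the method of Aizenman and Wehr [1], found that an arbitrarily weak random field changes this in the plane. Our purpose is to give a simpler proof of their theorem.

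**THEOREM 1.1** (Nonexistence in $d=2$, [5]). *Let $d=2$. No translation-covariant random gradient Gibbs measure satisfies*

$$\mathbb E|X_{xy}|<\infty\qquad\text{for all }x\sim y. \tag{4}$$

Later work has completed the picture under further conditions on $V$. Cotar and Külske proved existence [2] and uniqueness [3] of covariant states in $d\ge3$. In [2] they also used the method of [5] to exclude fields with nonzero mean. Dario, Harel and Peled [4] showed that the mean square gradient in a two-dimensional box grows logarithmically with its side. Their estimate is quantitative, but it does not cover all the potentials allowed here.

The second result of [5] concerns the correlations $C(xy,uw):=\mathbb E(X_{xy}X_{uw})$, where $x\sim y$ and $u\sim w$. We obtain it in the following form.

**THEOREM 1.2** (Slow decay of correlations). *Consider a random gradient Gibbs measure on $\mathbb Z^d$, covariant or not, for which these correlations exist. For every integer $L$ at least as large as the range of $p$,*

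$$\sup_{|x-u|\ge L}|C(xy,uw)|\ \ge\ \frac{\mathbb E\eta_0^2}{5^{d-1}K^2}\,L^{2-d}. \tag{5}$$

**REMARK.** For $d=3$ it follows that $r^{1+\varepsilon}\sup_{|x-u|\ge r}|C(xy,uw)|\to\infty$ for every $\varepsilon>0$, which is Theorem 1.2 of [5]. The extension of the exponent to higher dimensions was noted in [3].

*The method and its sources.* We keep the basic observation of [5]: the total field in a box equals the flux of $X$ out of it. Below this is derived in one step, by raising all heights in the box together.

In [5] the two sides of that identity are then studied separately. The boundary is cut into four pieces, the ergodic theorem is applied along each of them, and the outcome is set against the central limit theorem for the volume sum. We do not determine the limiting behavior of either side. We test the identity against a product of independent factors of mean one, and a single factorization, formula (9), handles both the volume and the surface. The only approximation used is that functions of finitely many $\eta_z$ are dense in $L^1$. This fact is already implicit in [5], since it is how one verifies that the shifts are ergodic.

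The product itself is classical. Salem and Zygmund [8] used Riesz products with imaginary coefficients to construct bounded functions with prescribed lacunary Fourier coefficients. Such products, and their weak convergence to $1$, are also familiar from the approach to martingale limit theorems that goes back to McLeish [7]. Our contribution is their use as multipliers in the divergence equation.

## 2. Proof of Theorems 1.1 and 1.2.

### 2.1. *Proof of Theorem* 1.1.

We first prove the identity of van Enter and Külske, which holds in any dimension.

**PROPOSITION 2.1** (Divergence equation in integral form). *Fix $\eta$ and a gradient Gibbs measure $\mu'$ for which the integrals (3) exist. For every finite $\Lambda$,*

$$\sum_{x\in\Lambda}\eta_x=\sum_{x\in\Lambda,\ y\notin\Lambda}p(y-x)\,X_{xy}. \tag{6}$$

PROOF. We have to show that the $\mu'$-integrable function

$$W:=\sum_{x\in\Lambda}\eta_x-\sum_{x\in\Lambda,\ y\notin\Lambda}p(y-x)V'(\varphi_x-\varphi_y)$$

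has mean zero. By the DLR equation, $W\rho$ is integrable on $\mathbb R^\Lambda$ for $\mu'$-almost every boundary condition, and it suffices to show that its integral vanishes.

Adding $t$ to all heights in $\Lambda$ leaves the bonds inside $\Lambda$ unchanged, so $\frac{d}{dt}\rho(\varphi_\Lambda+t)=(W\rho)(\varphi_\Lambda+t)$. Integrate over $t\in[0,1]$ and over $\varphi_\Lambda$. By Fubini's theorem and the translation invariance of Lebesgue measure,

$$\int W\rho\,d\varphi_\Lambda=\int\rho(\varphi_\Lambda+1)\,d\varphi_\Lambda-\int\rho(\varphi_\Lambda)\,d\varphi_\Lambda=0.\qquad\square$$

If $\Lambda$ is a cube of side $L$, at most $|v|_1L^{d-1}$ of its sites $x$ have $x+v\notin\Lambda$. The weights in (6) therefore satisfy

$$\sum_{x\in\Lambda,\ y\notin\Lambda}p(y-x)\le KL^{d-1}. \tag{7}$$

Now let $d=2$, and suppose that a translation-covariant measure satisfying (4) exists.

*The multiplier.* Put $\sigma_z:=\operatorname{sign}\eta_z$, with $\operatorname{sign}0=0$. Then

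$$|\sigma_z|\le1,\qquad \mathbb E\sigma_z=0,\qquad m:=\mathbb E(\eta_z\sigma_z)>0. \tag{8}$$

For a set $A$ of $L^2$ sites define, with $i=\sqrt{-1}$,

$$g_A:=\operatorname{Im}\prod_{z\in A}\Bigl(1+\frac{i\sigma_z}{L}\Bigr).$$

This function is bounded: $|g_A|\le(1+L^{-2})^{L^2/2}\le\sqrt e<2$.

The factors are independent and have mean one. So if $Y$ is real, integrable, and depends only on the fields in a set $B$, then

$$\mathbb E(Yg_A)=\mathbb E\Bigl(Y\,\operatorname{Im}\prod_{z\in A\cap B}\Bigl(1+\frac{i\sigma_z}{L}\Bigr)\Bigr). \tag{9}$$

*The volume term.* Let $\Lambda=\{1,\dots,L\}^2$. Multiply (6) by $g_\Lambda$ and take expectations. By (9) with $Y=\eta_x$, each of the $L^2$ terms on the left equals $m/L$. On the right, covariance and the shift invariance of the law of $\eta$ give $\mathbb E(X_{x,x+v}\,g_\Lambda)=\mathbb E(X_{0v}\,g_{\Lambda-x})$. Using (7) and dividing by $L$, we get

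$$m\ \le\ K\,\max_{v\sim0}\ \sup_{|A|=L^2}\bigl|\mathbb E(X_{0v}\,g_A)\bigr|\qquad\text{for every }L. \tag{10}$$

*The surface term.* Let $\varepsilon>0$ and $v\sim0$. By (4) there is an integrable $Y$, depending on a finite number $n$ of the fields, with $\mathbb E|X_{0v}-Y|\le\varepsilon$. For this $Y$ the product in (9) has at most $n$ factors, so it differs from $1$ by at most $(1+1/L)^n-1$. Hence, for every set $A$ of $L^2$ sites,

$$\bigl|\mathbb E(X_{0v}\,g_A)\bigr|\ \le\ 2\varepsilon+\bigl((1+1/L)^n-1\bigr)\,\mathbb E|Y|. \tag{11}$$

There are only finitely many $v\sim0$, so letting $L\to\infty$ in (10) gives $m\le2K\varepsilon$. Since $\varepsilon$ is arbitrary, this contradicts $m>0$. Theorem 1.1 is proved. $\square$

**REMARK** (General disorder). The theorem holds for any i.i.d. field that is not almost surely constant, with no symmetry or moment assumption. Indeed, (4) and (6) with $\Lambda=\{0\}$ force $\mathbb E|\eta_0|<\infty$. Put $a:=\mathbb E\eta_0$ and

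$$\sigma_z:=\mathbf 1_{\{\eta_z>a\}}-\mathbb P(\eta_0>a).$$

Then (8) holds with $m=\mathbb E(\eta_0-a)^+>0$, and the rest of the proof is unchanged.

### 2.2. *Proof of Theorem* 1.2.

This time the multiplier is the total field in a larger cube. Let $\Lambda=\{1,\dots,L\}^d$, and let $\Delta=\{1-2L,\dots,3L\}^d$ be the concentric cube of side $5L$. Multiply the identities (6) for $\Lambda$ and for $\Delta$, and take expectations. The fields are independent and centered, so

$$L^d\,\mathbb E\eta_0^2=\sum_{x\in\Lambda,\ y\notin\Lambda}\ \sum_{u\in\Delta,\ w\notin\Delta}p(y-x)\,p(w-u)\,C(xy,uw). \tag{12}$$

In every term with nonzero weight we have $|x-w|\ge2L$ and $|u-w|\le L$, and thus $|x-u|\ge L$. By (7), the right side of (12) is at most

$$KL^{d-1}\cdot K(5L)^{d-1}\sup_{|x-u|\ge L}|C(xy,uw)|.$$

This is (5). $\square$

## REFERENCES

[1] AIZENMAN, M. and WEHR, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. *Comm. Math. Phys.* **130** 489–528.

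[2] COTAR, C. and KÜLSKE, C. (2012). Existence of random gradient states. *Ann. Appl. Probab.* **22** 1650–1692. arXiv:1012.4375.

[3] COTAR, C. and KÜLSKE, C. (2015). Uniqueness of gradient Gibbs measures with disorder. *Probab. Theory Related Fields* **162** 587–635. arXiv:1405.1449.

[4] DARIO, P., HAREL, M. and PELED, R. (2023). Random-field random surfaces. *Probab. Theory Related Fields* **186** 91–158. arXiv:2101.02199.

[5] VAN ENTER, A. C. D. and KÜLSKE, C. (2008). Nonexistence of random gradient Gibbs measures in continuous interface models in $d=2$. *Ann. Appl. Probab.* **18** 109–119. arXiv:math/0611140.

[6] FUNAKI, T. and SPOHN, H. (1997). Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model. *Comm. Math. Phys.* **185** 1–36.

[7] MCLEISH, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

[8] SALEM, R. and ZYGMUND, A. (1947). On a theorem of Banach. *Proc. Natl. Acad. Sci. USA* **33** 293–295.
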